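\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\boxprod}{\mathbin\square}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{When Commutative Monoids Inherit a Model Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

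\begin{abstract}
We give a necessary and sufficient condition for the commutative monoids in a monoidal model category $\M$ to inherit a model structure, assuming that weak equivalences behave well under transfinite composition and under addition of a base point. We deduce that the monoid axiom is necessary. If $\M$ is additive, or if the relevant maps are cofibrations or $h$-cofibrations, the condition reduces to one on ordinary symmetric powers and is equivalent to White's weak commutative monoid axiom. In the additive case only prime power exponents matter. We close with examples showing that these results are sharp, and with a counterexample to two conjectures of White.
\end{abstract}

\maketitle

\section{Introduction}

Much of homotopical algebra takes place in the category $\CMon(\M)$ of commutative monoids in a monoidal model category $\M$. To work there one wants a model structure whose weak equivalences and fibrations are those of $\M$. Such a structure exists for simplicial sets and for rational chain complexes, but not for chain complexes over $\F_p$, and it is natural to ask exactly what separates these cases.

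For associative monoids, Schwede and Shipley \cite{SS} proved that their monoid axiom is enough. White \cite[Theorem 3.2]{Wh} proved that commutative monoids inherit a model structure if, in addition, $j^{\boxprod n}/\Sigma_n$ is a trivial cofibration for every trivial cofibration $j$ and every $n$. This is the commutative monoid axiom. He also observed that the two axioms may be merged into a single weaker one, the weak commutative monoid axiom.

Several related criteria are known. Lurie \cite[Proposition 4.5.4.6]{HA} uses a stronger freeness hypothesis, and Cisinski and D\'eglise \cite[\S 7.1]{CD} treat $\Q$-linear categories. Gorchinskiy and Guletski\u{\i} \cite{GG} study the maps $j^{\boxprod n}/\Sigma_n$ in order to derive symmetric powers. Pavlov and Scholbach \cite{PS1, PS2} treat all colored operads at once by means of symmetric $h$-monoidality, which implies the weak commutative monoid axiom when weak equivalences are closed under transfinite composition. All of these existence criteria are sufficient conditions, and to our knowledge no converse has been proved.

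In this paper we give a condition which is both necessary and sufficient, under two mild hypotheses on the weak equivalences (Theorem \ref{thm:main}). Its sufficiency is formal, and the content lies in its necessity. The model structure on $\CMon(\M)$ turns out to force the monoid axiom, and to force every pushout of every map $Z\otimes \Sym^n(j)$ to be a weak equivalence. We call the latter property the symmetric power axiom. Thus
\[
\text{weak commutative monoid axiom}\ \Longrightarrow\ \text{model structure}\ \Longrightarrow\ \text{symmetric power axiom}.
\]

One would like both arrows to be equivalences. We prove that they are in every additive model category, and whenever the maps $j^{\boxprod n}/\Sigma_n$ are suitably cofibrant (Theorem \ref{thm:sym}). In particular, if these maps are cofibrations then the two axioms in White's theorem are exactly what is needed. We also prove that in general neither arrow can be reversed (Theorem \ref{thm:strict}), so our criterion is strictly weaker than the earlier ones.

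In the additive case one can check much less. The commutative monoid axiom need only be verified for prime $n$, and the symmetric power axiom only for $n=1$ and for prime powers. No prime power can be omitted.

After fixing notation in Section \ref{sec:prelim}, we state and prove the criteria in Section \ref{sec:main}, leaving two key steps to Appendices \ref{app:additive} and \ref{app:necessity}. Section \ref{sec:additional} contains the additive refinements and the limits of the symmetric power axiom. In Section \ref{sec:examples} we show that the commutative monoid axiom alone does not give the model structure, that our two standing hypotheses are needed, and that both conjectures in \cite[Section 5]{Wh} are false. The examples for Theorem \ref{thm:strict} are built in Appendix \ref{app:nonadditive}.

\section{Preliminaries}\label{sec:prelim}

We use the language of \cite{Hovey}. Throughout, $\M$ is a cofibrantly generated closed symmetric monoidal model category with unit $S$, terminal object $*$, and generating sets $I$ and $J$. The unit axiom plays no role in our proofs, but the unit is cofibrant in all our examples.

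We write $\Sym=\coprod_{n\geq 0}\Sym^n$ for the free commutative monoid functor. We always assume that $\Sym(I)$ and $\Sym(J)$ permit the small object argument, as is automatic when $\M$ is combinatorial. We say that $\CMon(\M)$ \emph{inherits a model structure} if it has one whose weak equivalences and fibrations are created in $\M$. By \cite[Lemma 2.3]{SS}, this happens if and only if every map in $\Sym(J)$-cell is a weak equivalence.

For a map $j$ we abbreviate $j^{[n]}=j^{\boxprod n}/\Sigma_n$. In the following axioms, $Z$ runs over all objects, $j$ over all trivial cofibrations, and $n$ over all positive integers.
\begin{itemize}
\item The \emph{monoid axiom}: all maps in $\{Z\otimes j\}$-cell are weak equivalences. It is enough to consider $j\in J$ \cite[Lemma 3.5]{SS}.
\item The \emph{commutative monoid axiom}: all $j^{[n]}$ are trivial cofibrations. The \emph{strong} form also asks that $(-)^{[n]}$ preserve cofibrations.
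\item The \emph{weak commutative monoid axiom}: all maps in $\{Z\otimes j^{[n]}\}$-cell are weak equivalences \cite[Remark 3.3]{Wh}.
\end{itemize}

We need two known filtrations. They can be found in Proposition B.2 and Appendix A of \cite{Wh}; see also \cite{GG, Harper}.

\begin{lemma}\label{lem:filt}
Let $j:K\to L$ be a map in $\M$.
\begin{enumerate}
\item Let $X$ be a commutative monoid with a map $K\to X$. The pushout $X\to P=X\otimes_{\Sym K}\Sym L$ of $\Sym(j)$ is the composite of a sequence $X=P^{(0)}\to P^{(1)}\to\cdots$, natural in $X$, whose $n$-th map is a pushout in $\M$ of $X\otimes j^{[n]}$. The attaching map multiplies the factors $K$ into $X$.
\item Fix $n$. Let $Q_b$ be the $\Sigma_n$-coinvariants of the colimit of the words of length $n$ in $K$ and $L$ having at most $b$ letters $L$. Then $\Sym^n(j)$ is the composite $Q_0\to\cdots\to Q_n$. The map $Q_{b-1}\to Q_b$ is a pushout of $\Sym^{n-b}K\otimes j^{[b]}$, and the last map is $j^{[n]}$.
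\end{enumerate}
\end{lemma}

Following \cite{BB}, a map is \emph{couniversal} if all of its pushouts are weak equivalences. Couniversal maps are closed under pushouts, composition, finite coproducts and retracts. A map is an \emph{$h$-cofibration} if pushing out along it preserves weak equivalences. In a left proper model category, the couniversal maps are exactly the $h$-cofibrations which are weak equivalences \cite[\S 1]{BB}.

Let $\C$ be the class $\{Z\otimes i^{[n]}\}$-cell, where $i$ runs over the cofibrations. Our two hypotheses on the weak equivalences are the following.
\begin{enumerate}
\item[(B)] If $f\amalg \id_*$ is a weak equivalence, then so is $f$.
\item[(T)] A transfinite composite of weak equivalences belonging to $\C$ is a weak equivalence.
\end{enumerate}
Condition (B) holds in every pointed model category, and for simplicial sets and spaces. Condition (T) holds whenever weak equivalences are closed under transfinite composition. This covers the pretty small model categories of \cite[\S 2]{PS2}, a class which contains simplicial sets and chain complexes and is stable under transfer and left Bousfield localization.

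\section{A criterion for the model structure}\label{sec:main}

Given $j:K\to L$ and a $\Sym(K)$-module $N$, let
\[
j_N:N\to N\otimes_{\Sym K}\Sym L
\]
be the unit of extension of scalars, regarded as a map in $\M$.

\begin{defn}
We say that $\M$ satisfies the \emph{base change axiom} if $j_N$ is couniversal for every $j:K\to L$ in $J$ and every $\Sym(K)$-module $N$. We say that $\M$ satisfies the \emph{symmetric power axiom} if $Z\otimes \Sym^n(j)$ is couniversal for every object $Z$, every trivial cofibration $j$ and every $n\geq 1$.
\end{defn}

Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Suppose $\M$ satisfies (B) and (T). The following are equivalent.
\begin{enumerate}
\item $\CMon(\M)$ inherits a model structure.
\item For every commutative monoid $R$, the category $\CAlg(R)$ of commutative $R$-algebras inherits a model structure.
\item $\M$ satisfies the base change axiom.
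\end{enumerate}
When these hold, $\M$ satisfies the symmetric power axiom and the monoid axiom.
\end{theorem}

The essential step is the next proposition, which is proved in Appendix \ref{app:necessity} and does not use (T).

\begin{proposition}\label{prop:necessity}
Suppose $\M$ satisfies (B) and $\CMon(\M)$ inherits a model structure. Then $j_N$ and $Z\otimes\Sym^n(j)$ are couniversal for every trivial cofibration $j$ and all $N$, $Z$ and $n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements (1) and (2) are equivalent because $\CAlg(R)=R\downarrow\CMon(\M)$ and $\CAlg(S)=\CMon(\M)$. Assume (3). A pushout $X\to P$ of a map $\Sym(j)$ with $j\in J$ is the map $j_X$, so it is a weak equivalence. It lies in $\C$ by Lemma \ref{lem:filt}(1). Filtered colimits of commutative monoids are formed in $\M$, so (T) shows that $\Sym(J)$-cell consists of weak equivalences. This gives (1).

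Conversely, (1) implies (3) and the symmetric power axiom by Proposition \ref{prop:necessity}. The case $n=1$ of that axiom, together with (T), is the monoid axiom.
\end{proof}

In the situations met in practice, the modules can be eliminated from the criterion.

\begin{theorem}\label{thm:sym}
Suppose $\M$ satisfies (B), (T), and at least one of the following.
\begin{enumerate}[(a)]
\item The underlying category of $\M$ is additive.
\item For every trivial cofibration $j$, the maps $j^{[n]}$ are cofibrations.
\item $\M$ is left proper, and for every trivial cofibration $j$ and every $Z$ the maps $Z\otimes j^{[n]}$ are $h$-cofibrations.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item $\CMon(\M)$ inherits a model structure.
\item $\M$ satisfies the weak commutative monoid axiom.
\item $\M$ satisfies the symmetric power axiom.
\item $Z\otimes\Sym^n(j)$ is couniversal for all $Z$, all $n\geq1$ and all $j\in J$.
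\end{enumerate}
In case (b), they hold if and only if $\M$ satisfies both the monoid axiom and the commutative monoid axiom.
\end{theorem}

\begin{proof}
Lemma \ref{lem:filt}(1) gives $(2)\Rightarrow(1)$, as in \cite[Remark 3.3]{Wh}. Proposition \ref{prop:necessity} gives $(1)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is clear. Observe that (4) and (T) imply the monoid axiom.

Assume the monoid axiom, and let $j:K\to L$ be a trivial cofibration such that all maps $Z\otimes\Sym^m(j)$ are couniversal. We claim that all maps $Z\otimes j^{[n]}$ are couniversal. In case (a) this follows by tensoring Lemma \ref{lem:additive} with $Z$.

In cases (b) and (c) we induct on $n$, using the two out of three argument of \cite[Lemma A.3]{Wh}. For $b<n$ the map $Z\otimes Q_{b-1}\to Z\otimes Q_b$ is a pushout of $(Z\otimes \Sym^{n-b}K)\otimes j^{[b]}$, and so is a weak equivalence. Since $Z\otimes\Sym^n(j)$ is a weak equivalence, so is $Z\otimes j^{[n]}$. In case (c) this map is an $h$-cofibration, hence couniversal. In case (b), taking $Z=S$ shows that $j^{[n]}$ is a trivial cofibration, and the monoid axiom finishes the proof of the claim.

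Applying the claim to all trivial cofibrations and using (T) gives $(3)\Rightarrow(2)$. Applying it to $j\in J$ and using (T) and Lemma \ref{lem:filt}(1) gives $(4)\Rightarrow(1)$. Finally, in case (b) we have just derived the monoid axiom and the commutative monoid axiom from (3), and together they imply (2).
\end{proof}

Hypothesis (c) is part of symmetric $h$-monoidality, and so holds in the examples of \cite{PS2} having that property. In case (a) no hypothesis of this kind is required.

\section{Additional Results}\label{sec:additional}

\subsection{Additive model categories}

Suppose $\M$ is additive, so that (B) is automatic. Call a prime \emph{relevant} if it is not invertible in the ring $\End(S)$. The first part of the following theorem weakens the hypothesis of \cite[Theorem 3.2]{Wh} and does not need (T).

\begin{theorem}\label{thm:primes}
Let $\M$ be additive.
\begin{enumerate}
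\item If $(-)^{[p]}$ preserves trivial cofibrations for each relevant prime $p$, then the commutative monoid axiom holds. The same is true with cofibrations in place of trivial cofibrations.
\item Assume (T). Then $\CMon(\M)$ inherits a model structure if and only if $Z\otimes\Sym^q(j)$ is couniversal whenever $Z\in\M$, $j\in J$, and $q$ is either $1$ or a power of a relevant prime.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the classical transfer argument. Let $V$ be an object of a cocomplete additive symmetric monoidal category whose product preserves colimits in each variable, and let $H\leq\Sigma_n$. Summing over cosets gives a natural transfer map $V^{\otimes n}/\Sigma_n\to V^{\otimes n}/H$, whose composite with the projection is multiplication by the index. So if the indices of $H_1,\dots,H_s$ generate the unit ideal of $\End(S)$, then $V^{\otimes n}/\Sigma_n$ is naturally a retract of $\bigoplus_i V^{\otimes n}/H_i$. The subgroups $\Sigma_a\times\Sigma_{n-a}$ with $0<a<n$ have indices $\binom na$. The greatest common divisor of these is $p$ if $n$ is a power of a prime $p$, and is $1$ otherwise.

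(1) Work in the arrow category with the product $\boxprod$, and induct on $n$. We have
\[
j^{\boxprod n}/(\Sigma_a\times\Sigma_{n-a})=j^{[a]}\boxprod j^{[n-a]},
\]
which is a trivial cofibration by induction. This settles every $n>1$ which is not a power of a relevant prime. The case $n=p$ is the hypothesis. If $n=p^m$ with $m\geq2$, we also use $H=\Sigma_p\wr\Sigma_{n/p}$. Its index $n!/\big((p!)^{n/p}(n/p)!\big)$ is prime to $p$, and $j^{\boxprod n}/H=(j^{[p]})^{[n/p]}$ is a trivial cofibration by induction. The proof for cofibrations is identical.

(2) If $n>1$ is not a power of a relevant prime, then $Z\otimes\Sym^n(j)$ is a retract of the sum of the maps $Z\otimes\Sym^a(j)\otimes\Sym^{n-a}(j)$. Each of these is a composite of a map $Z'\otimes\Sym^a(j)$ and a map $Z''\otimes\Sym^{n-a}(j)$. By induction, the stated condition is equivalent to condition (4) of Theorem \ref{thm:sym}.
\end{proof}

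In the rational case we obtain the converse of a known sufficient condition (compare \cite[\S7.1]{CD}).

\begin{corollary}
If $\M$ is $\Q$-linear and satisfies (T), then $\CMon(\M)$ inherits a model structure if and only if the monoid axiom holds.
\end{corollary}

\subsection{Monoids and modules}

Theorem \ref{thm:main} and \cite[Theorem 4.1]{SS} show that the commutative case controls the associative one.

\begin{corollary}
Suppose $\M$ is combinatorial and satisfies (B) and (T). If $\CMon(\M)$ inherits a model structure, then so do the category of monoids in $\M$ and the category of modules over any monoid.
\end{corollary}

\subsection{The general case}

It is natural to hope that Theorem \ref{thm:sym} holds without any of (a), (b), (c). Both halves of this hope are false, as we prove in Appendix \ref{app:nonadditive}.

\begin{theorem}\label{thm:strict}
There are pointed combinatorial monoidal model categories $\M(0)$ and $\M(1)$, satisfying (T) and the monoid axiom, with the following properties.
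\begin{enumerate}
\item $\CMon(\M(0))$ inherits a model structure, but $\M(0)$ fails the weak commutative monoid axiom.
\item $\M(1)$ satisfies the symmetric power axiom, but $\CMon(\M(1))$ does not inherit a model structure.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:examples}

Most of our examples are graded. This means that $\M=\M_0\times\cdots\times\M_r$, where $\M_0$ is symmetric monoidal and acts on the other factors, and that
\[
(X\otimes Y)_d=\coprod_{a+b=d}X_a\cdot Y_b .
\]
Here the products $\M_a\times\M_b\to\M_{a+b}$ preserve colimits in each variable, and products of degree greater than $r$ are discarded. The factors will be locally presentable, so $\M$ is closed. We use the product model structure with homogeneous generators, and the pushout product axiom can be checked on homogeneous maps. A factor is \emph{coarse} if all its maps are weak equivalences. Any weak factorization system defines a coarse model structure.

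Suppose $F:\M_r\to\M_r'$ preserves colimits and the action of $\M_0$. To \emph{twist by $F$} is to replace $\M_r$ by $\M_r'$, and to compose with $F$ every product of positive degrees which lands in degree $r$. The result is again symmetric monoidal, and $(\id,\dots,\id,F)$ is a strong symmetric monoidal left adjoint.

\subsection{The monoid axiom}

\begin{example}\label{ex:monoid}
The monoid axiom cannot be removed from \cite[Theorem 3.2]{Wh}. Let $r=3$ and $\M_d=\Ch(\Q)$ for all $d$, with the usual tensor products. Give $\M_0$ and $\M_3$ the standard model structure. Let $\M_1$ be coarse with the isomorphisms as cofibrations, and let $\M_2$ be coarse with the monomorphisms as cofibrations. A pushout product of two cofibrations of positive degree is an isomorphism, so $\M$ is a monoidal model category. It satisfies the strong commutative monoid axiom by Theorem \ref{thm:primes}(1).

Let $j$ be $0\to\Q$ in degree $2$ and let $Z$ be $\Q$ in degree $1$. Then $j$ is a trivial cofibration, but $Z\otimes j$ is $0\to\Q$ in degree $3$, which is not a weak equivalence. By Proposition \ref{prop:necessity}, $\CMon(\M)$ does not inherit a model structure.
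\end{example}

\subsection{The hypotheses (T) and (B)}

In each of the next two examples, $\CMon(\M)$ inherits a model structure although the monoid axiom fails. So neither hypothesis can be removed from Theorem \ref{thm:main}.

\begin{example}
Let $R$ be the complex $\Q[t]\xrightarrow{t}\Q[t]$. Twist Example \ref{ex:monoid} by $F=-\otimes R:\Ch(\Q)\to\Ch(\Q[t])$. In $\Ch(\Q[t])$ take the surjections as fibrations, and take as weak equivalences the maps inverted by $\mathrm{RHom}(\Q[t^{\pm1}],-)$. The generating trivial cofibrations are the maps $0\to \Q[t]\otimes D^n$. The generating cofibrations are these together with the maps $E\otimes(S^{n-1}\to D^n)$, where $E$ is a free resolution of $\Q[t^{\pm1}]$. The recognition theorem \cite[Theorem 2.1.19]{Hovey} applies, and the pushout product axiom holds as before. This $\M$ is additive, so it satisfies (B).

In a $\Sym(J)$-cell complex, the cells of degrees $0$ and $3$ have zero domain and may be attached first. Doing so tensors with the symmetric algebra on a sum of disks, which rationally is a chain homotopy equivalence in every degree. The remaining cells have degree $2$. Attaching them gives a map $X\to P$ which is an isomorphism in degrees $0$ and $1$. In degree $3$ it is a monomorphism with cokernel $F(X_1\otimes_{X_0}(P_2/X_2))$. Multiplication by $t$ is null-homotopic on this cokernel, so the cokernel is annihilated by $\mathrm{RHom}(\Q[t^{\pm1}],-)$. Hence $\CMon(\M)$ inherits a model structure.

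On the other hand, the maps $R\otimes(S^{n-1}\to D^n)$ in degree $3$ have the form $Z\otimes j$. Consider the complex with generators $e_i,f_i$ for $i\geq 1$ and differential $de_i=tf_i-f_{i-1}$, where $f_0=0$. It is built from $0$ by attaching these maps. It resolves $\Q[t^{\pm1}]/\Q[t]$, which receives a nonzero map from $\Q[t^{\pm1}]$. So the monoid axiom fails.
\end{example}

\begin{example}
Let $\M$ be the poset $0=t^4<t^3<t^2<t<1$ with the evident multiplication. The weak equivalences are the identities and the maps among $t^3,t^2,t$. The cofibrations are all maps except the non-identity maps with target $t$. The fibrations are all maps except the non-identity maps with source $t^3$. Apart from identities, the only trivial cofibration is $j:t^3\to t^2$ and the only trivial fibration is $t^2\to t$, and the model category axioms are immediate.

The target of a pushout product of non-identity cofibrations is never $t$, and the pushout product of $j$ with a cofibration is $j$ or an identity. So $\M$ is a monoidal model category, and it satisfies (T). The only commutative monoid is $1$, so $\CMon(\M)$ inherits a model structure. But $t\otimes j$ is $0\to t^3$, which is not a weak equivalence.
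\end{example}

\subsection{Prime powers}

\begin{proposition}
For every prime power $q=p^m>1$ there is a combinatorial $\F_p$-linear $\M$ satisfying (T) such that $Z\otimes\Sym^n(j)$ is couniversal for all $Z$, all $j\in J$ and all $n\neq q$, but $\CMon(\M)$ does not inherit a model structure.
\end{proposition}

\begin{proof}
Let $k=\F_p$, and let $V$ be the permutation module on the nonempty proper subsets of $\{1,\dots,q\}$. Let $Y$ be the simplicial $k\Sigma_q$-module corresponding to the complex $k\to V\to V/k$, where $1$ maps to the sum of the basis. The map $k\to V$ splits over any subgroup which preserves a nonempty proper subset, so $Y$ is equivariantly contractible over such a subgroup. On $\Sigma_q$-coinvariants the map $k\to V$ has components $\binom qa=0$, so $Y/\Sigma_q$ is not acyclic.

Start with symmetric sequences of simplicial $k$-modules in degrees $0,\dots,q$, under Day convolution, and twist by $F=Y\otimes_{k\Sigma_q}-$. In degrees $0$ and $q$ use the standard model structure on simplicial $k$-modules. In degree $0<d<q$ use the coarse structure generated by the maps $k\Sigma_d\otimes k[\partial\Delta^l\to\Delta^l]$. A pushout product of two such generators which lands in degree $q$ is $Y$ tensored with a monomorphism, hence a trivial cofibration. The pushout product axiom follows.

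Every $j\in J$ is a split monomorphism in each simplicial dimension, so $Z\otimes\Sym^n(j)$ is a monomorphism. It therefore suffices to show that it is a weak equivalence in degrees $0$ and $q$. If $j$ has degree $0$ or $q$, then $j$ is a simplicial homotopy equivalence, and so is $Z\otimes\Sym^n(j)$.

Suppose $j$ has degree $0<d<q$ and $n\neq q$. In degree $0$, and in degree $q$ if $nd>q$, the source and target vanish. Otherwise their degree $q$ parts are obtained by applying $F$ to modules induced from a subgroup $H$. If $nd<q$ then $H=\Sigma_{q-nd}\times\Sigma_{nd}$. If $nd=q$ then $d>1$, and $H=\Sigma_n$ permutes $n$ ordered blocks of size $d$. In both cases $H$ preserves a nonempty proper subset, so the source and target are contractible.

Finally, for $j:0\to k$ in degree $1$, the map $\Sym^q(j)$ is $0\to Y/\Sigma_q$. Now apply Proposition \ref{prop:necessity}.
\end{proof}

\subsection{Cartesian closed categories}

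Two conjectures are made in \cite[Section 5]{Wh}. The first is that a concretizable cartesian closed model category satisfies the strong commutative monoid axiom as soon as $(-)^{[n]}$ preserves cofibrations. The second is that every excellent model category, in the sense of \cite[A.3.2.16]{HTT}, satisfies the commutative monoid axiom.

\begin{proposition}
Both conjectures are false.
\end{proposition}

\begin{proof}
Let $G$ have order two and let $\M$ be the category of simplicial $G$-sets. Take the monomorphisms as cofibrations, and call $f$ a weak equivalence if $f^G$ is one. The fixed point functor preserves products, filtered colimits and pushouts along monomorphisms. It sends maps having the right lifting property against monomorphisms to trivial Kan fibrations. So Smith's theorem \cite[\S A.2.6]{HTT} gives a combinatorial model structure. It is cartesian monoidal, and its weak equivalences are closed under filtered colimits. The invertibility hypothesis holds by \cite[Theorem 1]{Lawson}, so $\M$ is excellent. Passing to orbits preserves monomorphisms, so $(-)^{[n]}$ preserves cofibrations.

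The map $j:\varnothing\to G$ is a trivial cofibration. But $\Sym^2(G)$ has a fixed point, namely the unordered pair of distinct elements. So $j^{[2]}$ is not a weak equivalence. Neither is $\Sym(j)$, so $\CMon(\M)$ does not inherit a model structure.
\end{proof}

\appendix

\section{Symmetric Powers in Additive Categories}\label{app:additive}

Lemma \ref{lem:filt}(2) builds $\Sym^n(j)$ from the maps $j^{[b]}$. In an additive category one can go in the opposite direction.

\begin{lemma}\label{lem:additive}
Let $\M$ be additive, and let $j:K\to L$ be any map, with cokernel $\pi:L\to C$. Then $j^{[n]}$ is a retract of a finite composite of pushouts of the maps $\Sym^{n-b}(j)\otimes\Sym^bC$, for $0\leq b<n$.
\end{lemma}

\begin{proof}
Write $f=j^{[n]}:Q_{n-1}\to\Sym^nL$. For $b<n$ let $e_b:Q_b\to Q_{n-1}$ be the natural map. The cokernel of $j^{[b]}$ is $\Sym^bC$, so by Lemma \ref{lem:filt}(2) the cokernel of $Q_{b-1}\to Q_b$ is a map
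\[
\rho_b:Q_b\to\Sym^{n-b}K\otimes\Sym^bC .
\]
Let $\delta_b$ be the composite
\[
\Sym^nL\longrightarrow\Sym^{n-b}L\otimes\Sym^bL\xrightarrow{1\otimes\Sym^b\pi}\Sym^{n-b}L\otimes\Sym^bC,
\]
where the first map is the transfer. Thus $\delta_b$ is a sum over the $b$-element sets of positions, and applies $\pi$ in the chosen positions. We claim that
\begin{equation}\label{eq:delta}
\delta_b\, f\, e_b=(\Sym^{n-b}(j)\otimes 1)\,\rho_b .
\end{equation}
The map $K^{\otimes(n-b)}\otimes L^{\otimes b}\to Q_b$ is an epimorphism, so we may check this on its domain. There, since $\pi j=0$, the only term of $\delta_b$ which survives is the one choosing the last $b$ positions. This term is the right-hand side.

For $b=0,\dots,n-1$ we now construct maps
\[
g:Q_{n-1}\to E,\qquad p:E\to\Sym^nL,\qquad s:\Sym^nL\to E
\]
such that $g$ is a composite of pushouts of the required kind, and
\[
pg=f,\qquad ps=\id,\qquad sfe_b=ge_b .
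\]
For $b=0$, let $g$ be the pushout of $\Sym^n(j)$ along $e_0$. Let $s$ be the other map to the pushout, and let $p=(f,\id)$.

Suppose $g,p,s$ have been constructed for $b-1$. The map $ge_b-sfe_b$ vanishes on $Q_{b-1}$, so it equals $\beta\rho_b$ for some $\beta:\Sym^{n-b}K\otimes\Sym^bC\to E$. We have $p\beta\rho_b=fe_b-fe_b=0$, and so $p\beta=0$. Let $h:E\to E'$ be the pushout of $\Sym^{n-b}(j)\otimes\Sym^bC$ along $\beta$, and let $\gamma:\Sym^{n-b}L\otimes\Sym^bC\to E'$ be the other map to the pushout. Define
\[
g'=hg,\qquad p'=(p,0),\qquad s'=hs+\gamma\delta_b .
\]
Then $p'g'=f$ and $p's'=\id$. By \eqref{eq:delta},
\[
s'fe_b=hsfe_b+h\beta\rho_b=hge_b=g'e_b .
\]
This completes the induction. Since $e_{n-1}$ is the identity, the last step exhibits $f$ as a retract of $g$.
\end{proof}

\section{Proof of Necessity}\label{app:necessity}

The idea is to hide an arbitrary pushout of $j_N$ inside a graded commutative monoid. The construction is a variant of a square-zero extension in which the terminal object plays the role of zero.

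\begin{proof}[Proof of Proposition \ref{prop:necessity}]
Let $j:K\to L$ be a trivial cofibration, $N$ a $\Sym(K)$-module, and $\varphi:N\to Y$ any map in $\M$. Let $f:Y\to Y'$ be the pushout of $j_N$ along $\varphi$. We must show that $f$ is a weak equivalence.

We work with $(\mathbb{Z}\times\mathbb{N})$-graded objects of $\M$, placing $K$ and $L$ in bidegree $(1,0)$. Define $X_{i,0}=\Sym^iK$ for $i\geq0$, and let $X_{i,0}$ be initial for $i<0$. Set
\[
X_{i,1}=\begin{cases}N& i<0,\\ Y& i=0,\\ *& i>0,\end{cases}
\qquad\qquad X_{i,w}=*\quad\text{for } w\geq2 .
\]
Multiply in $X_{\bullet,0}$ as in $\Sym K$. For $l>0$ and $i+l\leq0$, define $\Sym^lK\otimes X_{i,1}\to X_{i+l,1}$ to be the action on $N$, followed by $\varphi$ if $i+l=0$. Every other product is determined by the unit law or by commutativity, or has an initial source or a terminal target. Each instance of associativity either has a terminal target or follows from the axioms for $\Sym K$ and $N$. So $X$ is a graded commutative monoid under $\Sym K$.

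Let $P=X\otimes_{\Sym K}\Sym L$. Then $P_{0,1}$ is the coequalizer of
\[
\coprod_{l,m\geq0}X_{-l-m,1}\otimes\Sym^lK\otimes\Sym^mL\ \rightrightarrows\ \coprod_{m\geq0}X_{-m,1}\otimes\Sym^mL .
\]
A map from $P_{0,1}$ to an object $E$ thus consists of $g_0:Y\to E$ and maps $g_m:N\otimes\Sym^mL\to E$ for $m\geq1$, such that the family $(g_0\varphi,g_1,g_2,\dots)$ is balanced over $\Sym K$. This is the universal property of $Y'$. So $X_{0,1}\to P_{0,1}$ is $f$.

The functor which takes the coproduct over all bidegrees is strong symmetric monoidal and preserves colimits. It therefore carries $X\to P$ to a pushout of $\Sym(j)$ in $\CMon(\M)$. In the inherited model structure $\Sym(j)$ is a trivial cofibration, so this pushout is a weak equivalence. As a map in $\M$ it has the form $f\amalg f'$, and the domain of $f'$ receives a map from $*=X_{0,2}$. Hence $\id_*$ is a retract of $f'$, and $f\amalg\id_*$ is a retract of $f\amalg f'$. By (B), $f$ is a weak equivalence. This proves that $j_N$ is couniversal.

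Now take $N=Z\otimes\Sym K$, so that $j_N=\coprod_m Z\otimes\Sym^m(j)$. Let $f:Y\to Y'$ be a pushout of $Z\otimes\Sym^n(j)$. Map $N$ to $Y\amalg *$ by sending the $n$-th summand to $Y$ and all the others to $*$. The resulting pushout of $j_N$ is a weak equivalence of the form $f\amalg f'$, where $f'$ has domain $*$. As before, $f$ is a weak equivalence.
\end{proof}

\section{Two Non-Additive Counterexamples}\label{app:nonadditive}

We prove Theorem \ref{thm:strict}. Let $k=\F_3$, and let $\A$ be the category of simplicial augmented commutative $k$-algebras with Quillen's simplicial model structure \cite[II.4]{Quillen}. It is pointed, with coproduct $\otimes_k$.

For a pointed simplicial set $E$, let $k[E]$ be the polynomial algebra on its simplices, with the base point set equal to zero. For $B\in\A$, let $B\wedge E$ be the simplicial tensor. In dimension $m$ this is the tensor power of $B_m$ indexed by the non-base simplices of $E_m$. Put $F=-\wedge\Delta^1$, where $\Delta^1$ is pointed at a vertex. Every $F(B)$ is simplicially contractible.

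Call a map in $\A$ \emph{flat} if it is flat in each simplicial dimension. Flat maps are closed under coproducts and transfinite composition, and hence under $-\wedge E$.

\begin{lemma}\label{lem:flat}
A flat weak equivalence in $\A$ is couniversal. In particular, $F(f)$ is couniversal if $f$ is flat, and $B\wedge j$ is couniversal if $j$ is a trivial cofibration of pointed simplicial sets.
\end{lemma}

\begin{proof}
Let $B\to B'$ be a flat weak equivalence and let $B\to Y$ be any map. The map of two-sided bar constructions $\mathrm{Bar}(Y,B,B)\to\mathrm{Bar}(Y,B,B')$ over $k$ is a weak equivalence by the K\"unneth theorem. By flatness, its source and target are weakly equivalent to $Y$ and $Y\otimes_BB'$. This proves the first statement.

The map $F(f)$ is flat and has contractible source and target. The map $B\wedge j$ is flat because $k$ is a field. It is a weak equivalence when $B$ is cofibrant. The general case follows because $-\wedge E$ preserves all weak equivalences, again by the K\"unneth theorem.
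\end{proof}

\subsection{The construction}

Fix $c\in\{0,1\}$. We first define a graded category $\M^\flat$ with $r=3$. Its factors are as follows:
\begin{itemize}
\item $\M_0$ is the category of pointed simplicial sets;
\item $\M_1$ is the category of maps $Y=(\pi:Y^1\to Y^0)$ of pointed simplicial sets;
\item $\M_2=\A\times\A$ and $\M_3=\A$.
\end{itemize}
The category $\M_0$ acts by smash products. Writing smash products by juxtaposition, define
\begin{align*}
Y\cdot Z&=\big(\,k[Y^0Z^0\vee Y^1Z^0\vee Y^0Z^1],\ k[Y^0Z^0\vee Y^1Z^1]\,\big)&& (Y,Z\in\M_1),\\
(A,B)\cdot W=W\cdot(A,B)&=(A\wedge W^0)\otimes_k(B\wedge W^1)&& (W\in\M_1).
\end{align*}
The symmetry of $Y\cdot Z$ exchanges the two factors, and multiplies the variables indexed by $Y^1Z^1$ by $-1$.

The triple product $(Y\cdot Z)\cdot W$ is a polynomial algebra on three kinds of variables. There are variables $a$ indexed by $Y^0Z^0W^0$, variables $u$ indexed by $Y^1Z^0W^0\vee Y^0Z^1W^0\vee Y^0Z^0W^1$, and variables $x$ indexed by $Y^1Z^1W^1$. For a simplex $\tau=(y,z,w)$ of $Y^1Z^1W^1$ put
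\[
r_\tau=u_{y,\pi z,\pi w}\;u_{\pi y,z,\pi w}\;u_{\pi y,\pi z,w}-c\,a_{\pi y,\pi z,\pi w}.
\]
Label the three factors by $1,2,0\in\F_3$, so that each $\sigma\in\Sigma_3$ has the form $\sigma(i)=\varepsilon_\sigma i+d_\sigma$. Let $\sigma$ permute the indices of the variables $a$ and $u$, and set
\[
\sigma(x_\tau)=\varepsilon_\sigma\,(x_{\sigma\tau}-d_\sigma\, r_{\sigma\tau}).
\]
Since $\sigma(r_\tau)=r_{\sigma\tau}$ and $d_{\sigma\rho}=d_\sigma+\varepsilon_\sigma d_\rho$, these natural isomorphisms compose according to the multiplication of $\Sigma_3$. They extend the given symmetry of the first two factors, which has $\varepsilon=-1$ and $d=0$.

Use the appropriate $3$-cycle as the associator. The hexagon axiom is then an identity in $\Sigma_3$. Products of four factors of positive degree vanish, so the pentagon axiom reduces to compatibility with the action of $\M_0$, which is clear. Thus $\M^\flat$ is symmetric monoidal. Let $\M(c)$ be its twist by $F$, and let $\Gamma:\M^\flat\to\M(c)$ be the resulting strong monoidal functor.

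Give $\M_0$ and $\M_3$ their standard model structures. Let $\M_1$ be coarse with the monomorphisms as cofibrations, and let $\M_2$ be coarse with Quillen's cofibrations. A pushout product of two cofibrations of degree $1$ is obtained by applying $k[-]$ to monomorphisms, so it is a cofibration. A pushout product of cofibrations of degrees $2$ and $1$ is $F$ applied to a cofibration, so it is a trivial cofibration. The remaining cases are SM7. Hence $\M(c)$ is a pointed combinatorial monoidal model category. Its weak equivalences are closed under filtered colimits, so (T) holds.

\begin{lemma}\label{lem:easy}
Let $j$ be a homogeneous trivial cofibration in $\M(c)$. Then $Z\otimes j^{[n]}$ is couniversal for all $Z$, except possibly when $j$ has degree $1$ and $n=3$. In particular, the monoid axiom holds.
\end{lemma}

\begin{proof}
Only the components in degrees $0$ and $3$ matter. If $j$ has degree $0$, then $j^{[n]}$ is a trivial cofibration of pointed simplicial sets \cite[Theorem 5.2 and Lemma A.1]{Wh}, and Lemma \ref{lem:flat} applies. If $j$ has degree $2$ or $3$, then $j^{[n]}$ vanishes for $n>1$. For $n=1$, the degree $3$ component of $Z\otimes j$ is a trivial cofibration, because all objects of $\M_0$ and $\M_1$ are cofibrant.

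Let $j$ have degree $1$. For $n=1$, the degree $3$ component of $Z\otimes j$ is $F$ applied to a flat map. The map $j^{\boxprod2}$ is obtained by applying the free algebra functor to $\Sigma_2$-equivariant monomorphisms of simplicial $k$-modules. As $2$ is invertible, $j^{[2]}$ is a cofibration of degree $2$, a case already treated. For $n>3$ the map $j^{[n]}$ vanishes.
\end{proof}

\subsection{Attaching a cell}

In $\M_1$ let $K=(*\to S^0)$ and $L=(\id:S^0\to S^0)$, and let $\iota:K\to L$ be the inclusion. In $\M^\flat$ we have $K\cdot K=(k[a],k[u])$. The maps $\iota^{\boxprod2}$ and $\iota^{\boxprod3}$ each adjoin a single variable $x$. Taking coinvariants imposes $x=-x$, and for $n=3$ it also identifies the three variables $u$ and imposes $x=x-r$. Therefore $\iota^{[2]}$ is an isomorphism, and $\iota^{[3]}$ is the projection
\begin{equation}\label{eq:cube}
k[a,u]\longrightarrow k[a,u]/(u^3-ca).
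\end{equation}

Colimits and products in $\M^\flat$ are formed dimensionwise, so let us fix a simplicial dimension. There, every monomorphism in $\M_1$ is a transfinite composite of pushouts of $0\to K$ and of $\iota$. Let $X$ be a commutative monoid with $X_2=(A,B)$, and let $X\to P$ attach one of these two cells. For $0\to K$, the map $X_3\to P_3$ is a coproduct inclusion, so it is flat.

Suppose $\iota$ is attached along $\kappa:K\to X_1$. We follow Lemma \ref{lem:filt}(1) in degree $3$. The first step is a pushout of $X_2\cdot\iota:A\to A\otimes_kB$. The second is an isomorphism, and the third is a pushout of $X_0\wedge\iota^{[3]}$. Hence
\begin{equation}\label{eq:attach}
P_3=(X_3\otimes_kB)\big/\big(b_\rho^3-c\,a_\rho\ :\ \rho\in X_0\big).
\end{equation}
Here $b_\rho\in B$ is the image of $u$ under the product $\rho\kappa\kappa:K\cdot K\to X_2$, and $a_\rho\in X_3$ is the image of $a$ under $\rho\kappa\kappa\kappa$.

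\begin{proof}[Proof of Theorem \ref{thm:strict}(1)]
Let $c=0$. By Lemma \ref{lem:easy}, Lemma \ref{lem:filt}(1) and (T), it is enough to show that a pushout $X\to P$ of $\Sym(j)$ is a weak equivalence when $j$ has degree $1$. It is an isomorphism in degree $0$, so only degree $3$ is in question.

Let $X^\flat$ be the image of $X$ under the right adjoint of $\Gamma$. This is a commutative monoid in $\M^\flat$, and the counit $\Gamma X^\flat\to X$ is an isomorphism in degrees at most $2$. Let $X^\flat\to P^\flat$ be the corresponding pushout of $\Sym(j)$ in $\M^\flat$. The cells $X\otimes j^{[n]}$ do not involve $X_3$. So by Lemma \ref{lem:filt}(1), the map $X_3\to P_3$ is a pushout of $F(X^\flat_3\to P^\flat_3)$.

When $c=0$, the algebra \eqref{eq:attach} is the tensor product over $k$ of $X_3$ with a quotient of $B$, so it is flat over $X_3$. Therefore $X_3^\flat\to P_3^\flat$ is flat, and $X_3\to P_3$ is a weak equivalence by Lemma \ref{lem:flat}. So $\CMon(\M(0))$ inherits a model structure.

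In $\M(0)$ the map $\iota^{[3]}$ is $F$ applied to \eqref{eq:cube}. The algebra $F(k[u])$ has a variable $u_e$ for each non-base simplex $e$ of $\Delta^1$. Let $\mathfrak m$ be its augmentation ideal, let $v$ denote the non-base vertex and its degeneracies, and put $Y=F(k[u])/(\mathfrak m^4,u_v^3)$. Push out $\iota^{[3]}$ along the map to $Y$ which kills the variables $a_e$. The result is the surjection $Y\to Y/(u_e^3)$. Its kernel has as a basis the $u_e^3$ with $e\notin\partial\Delta^1$, so it is the reduced free simplicial $k$-module $\widetilde k S^1$ on $S^1=\Delta^1/\partial\Delta^1$. This is not acyclic, so the weak commutative monoid axiom fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}(2)]
Let $c=1$. A trivial cofibration is the coproduct of its homogeneous components, so its symmetric powers are finite coproducts of tensor products of symmetric powers of those components. By Lemmas \ref{lem:filt}(2) and \ref{lem:easy}, we need only treat $Z\otimes\Sym^3(j)$ with $j$ of degree $1$. By Lemma \ref{lem:flat}, it suffices to show that $\Sym^3(j)$ is flat when formed in $\M^\flat$.

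We may fix a simplicial dimension and assume that $j:Y\to Y'$ attaches a single cell. Then $\Sym^3(j)$ is the map $X_3\to P_3$ for $X=\Sym Y$. The cell $0\to K$ has been dealt with, so consider \eqref{eq:attach}. Now $X_0=S^0$, so there is a single relation $b^3=a$. If $\kappa$ is the base point of $Y^0$, then $a=b=0$. Otherwise $b$ is the variable of the polynomial algebra $B$ indexed by $(\kappa,\kappa)$. In either case $P_3$ is a free $X_3$-module. This proves the symmetric power axiom.

Finally, let $X_3=k\oplus\widetilde kS^1$ be the square-zero algebra, and put
\[
X=\big(S^0,\ K,\ (k[a],k),\ X_3\big).
\]
Let $X_1\cdot X_1=(k[a],k[u])\to X_2$ kill $u$. Let $X_2\cdot X_1=F(k[a])\to X_3$ send $a_e$ to the class of $e$ in $S^1$. The symmetric groups act trivially on the products of two and of three copies of $K$, so $X$ is a commutative monoid in $\M(1)$.

Attach $\iota$ along the identity of $K$. The computation of \eqref{eq:attach} applies with $F$ applied to each cell, and here $B=k$. So $P_3=X_3/(a_e)=k$. Since $\pi_1X_3\neq0$, this pushout of $\Sym(\iota)$ is not a weak equivalence. Hence $\CMon(\M(1))$ does not inherit a model structure.
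\end{proof}

\end{document}
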